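\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}[lem]{Proposition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
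\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Large Deviation Rate Function\\ of the Mean-Field Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the probability that the empirical average of a bounded one-body observable in a mean-field Bose gas deviates from its Hartree value. The exponential rate of this probability was previously known only through upper and lower bounds that agree to second order in the deviation. We prove that, at every time, the rate function exists and is analytic near the mean, and we compute it from a boundary value problem for the complexified Hartree equation. The dynamics may have Coulomb interactions, and the initial state may be a product state or the ground state of a trapped gas. For product states, we expand the moment generating function to all orders in $1/N$. For short times, this gives a full large deviation principle and exact asymptotics for the counting statistics.
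\end{abstract}

\noindent\textbf{MSC class:} 35Q40, 35Q55, 60F10, 81V73, 82C10

\section{Introduction}

Let $N$ bosons in $\R^3$ evolve according to $\Psi^N(t)=\e^{-\ii tH^N}\Psi^N(0)$, where
\begin{equation}\label{intro:H}
H^N=\sum_{j=1}^N(-\Delta_j)+\frac1{N-1}\sum_{i<j}v(x_i-x_j)
\end{equation}
and the even pair potential $v$ is bounded or of Coulomb type. Suppose for the moment that $\Psi^N(0)=\ph^{\otimes N}$. Measuring a bounded self-adjoint one-body operator $O$ on every particle at time $t$ and adding the outcomes gives a random variable $X_N$. Its law $\bP$ is the spectral measure of $\sum_jO_j$ in $\Psi^N(t)$. If $O$ is the indicator function of a region, then $X_N$ is the number of particles found there.

The typical behaviour of $X_N$ is well understood. The average $X_N/N$ converges to $\overline O_t:=\lr{\ph(t),O\ph(t)}$, where $\ph(t)$ solves the Hartree equation \cite{spohn,EY,RodS}, and the fluctuations on the scale $\sqrt N$ are Gaussian with a variance $s_t^2$ given by Bogoliubov theory \cite{BKS,BSS}. Less is known about deviations of order $N$. Kirkpatrick, Rademacher and Schlein \cite{KRS} proved an upper bound on their probability. Rademacher and Seiringer \cite{RS} extended it to singular potentials and added a lower bound. Their result states that, for small $x>0$, all limit points of $N^{-1}\log\bP(X_N/N>\overline O_t+x)$ lie in the interval
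\begin{equation}\label{intro:RS}
\Big[-\frac{x^2}{2s_t^2}-C_tx^{5/2}\,,\;-\frac{x^2}{2s_t^2}+C_tx^3\Big].
\end{equation}
Rademacher \cite{Rad} obtained bounds of the same kind for the ground state. These estimates leave open whether the limit exists, and they do not identify it beyond second order. In other words, the analogue of Cram\'er's theorem has been missing, even for arbitrarily small $x$ and bounded $v$.
\medskip

We show that the limit exists and determine it. Consider the system
\begin{equation}\label{intro:uw}
\ii\partial_su=\big(-\Delta+v*(\overline wu)-\mu\big)u\,,\qquad
\ii\partial_sw=\big(-\Delta+v*(\overline uw)-\overline\mu\big)w
\end{equation}
on $[0,t]$, where $\mu=\frac12\int\overline wu\;v*(\overline wu)$, with the boundary conditions
\begin{equation}\label{intro:bc}
u(0)=\ph\,,\qquad w(t)=\frac{\e^{\lambda O}u(t)}{\lr{u(t),\e^{\lambda O}u(t)}}\,.
\end{equation}
For $\lambda=0$, it is solved by $u=w=\ph(\cdot)$. For real $\lambda$ with $|\lambda|\norm O\le C^{-1}\e^{-Ct}$, it has a unique solution close to this one, and our main result (Theorem~\ref{thm:gen}) implies that
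\begin{equation}\label{intro:main}
\big|\log\bE\,\e^{\lambda X_N}-N\Lambda_t(\lambda)\big|\le1\,,\qquad
\Lambda_t(\lambda):=\log\lr{u(t),\e^{\lambda O}u(t)}\,,
\end{equation}
for all $N\ge2$. The estimate extends to complex $\lambda$. From it we deduce in Theorem~\ref{thm:ld} that
\begin{equation}\label{intro:sharp}
\bP(X_N\ge Nx)\asymp\frac{\e^{-NI_t(x)}}{1+\sqrt N\,(x-\overline O_t)}
\end{equation}
for all $x\ge\overline O_t$ in an $N$-independent neighbourhood of $\overline O_t$, where $I_t$ is the Legendre transform of $\Lambda_t$. Neither $\ph\in L^2$ nor $O$ needs any regularity. With a different condition at $s=0$, the same statements hold if $\Psi^N(0)$ is the ground state of a trapped gas with a bounded interaction. The case $t=0$ then settles the corresponding static problem.

For product states we prove more. The remainder in \eqref{intro:main} has an asymptotic expansion to all orders in $1/N$ (Theorem~\ref{thm:exp}). For short times, the smallness of $\lambda$ can be dropped for a class of observables that includes projections. This gives a large deviation principle on the whole line, and an expansion of the individual probabilities $\bP(X_N=k)$ to arbitrary relative precision (Theorem~\ref{thm:count}). We do not treat deviations far from the mean at long times, where the existence of the rate function remains open.
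\medskip

Our starting point is the perturbation scheme of Bo{\ss}mann, Petrat, Pickl and Soffer \cite{BPPS}. They remove the condensate with the excitation map of \cite{LNSS}, expand the resulting Hamiltonian in powers of $N^{-1/2}$, and solve the Schr\"odinger equation order by order on top of the Bogoliubov dynamics. Parity then eliminates the half-integer orders from expectation values. Errors of size $N^{-n}$ cannot resolve exponentially rare events, so we apply the scheme around a different condensate, namely the function $u$ that dominates the rare event. The excitations are taken orthogonal to $w$ instead of $u$. Equations \eqref{intro:uw} remove the terms of order $N$ and $\sqrt N$ from the excitation Hamiltonian, and \eqref{intro:bc} removes them from the observable. The excitation Hamiltonian is no longer self-adjoint. However, it becomes dissipative after conjugation with an exponential weight, and this is all that the remainder estimate of \cite{BPPS} requires.
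\medskip

Let us describe the other work on which we draw. Time-dependent exponential weights in the number of excitations were used for this problem in \cite{KRS,RS}. There, the tilt is transported by the linearized equation, which leaves an error of order $N\lambda^3$ in the exponent. Solving the nonlinear boundary value problem reduces this error to order one. The class of potentials $v^2\le C(1-\Delta)$ in \cite{RS} is somewhat larger than our class $L^{3,\infty}+L^\infty$. On the other hand, \cite{KRS,RS} need regular initial data and observables that preserve $H^2$, which excludes indicator functions.

Complex trajectories with mixed boundary conditions are familiar from formal stationary phase evaluations of coherent state path integrals \cite{Klauder}, and our coordinates for them are a classical version of the Dyson--Maleev variables of spin-wave theory. Dispersive smoothing was used to handle the Coulomb singularity in the mean-field limit in \cite{FKS}. Exponential bounds on the number of excitations in the ground state were proved in \cite{MP,NR}, and an Edgeworth expansion on the scale $\sqrt N$ in \cite{BP}. The recent papers \cite{DL,DNR} treat large deviations of the ideal gas and counting statistics at positive temperature, which are different regimes. The passage from generating functions to probabilities is classical \cite{DZ,Feller}.

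\subsection*{Notation}
\begin{itemize}
\item Constants $c,C>0$ may change from line to line. They depend only on the data in Assumptions~\ref{ass:V} and~\ref{ass:init} and on the parameters shown as subscripts.
\item Inner products are antilinear in the first argument. For a one-body operator $B$, we write $B_1=B\otimes1$ and $B_2=1\otimes B$. Two-body operators always commute with the exchange of the two factors.
\item For a two-body operator $K$, we set $\Sigma_N(K):=(N-1)^{-1}\sum_{i<j}K_{ij}$. In particular, $\Sigma_N(B_1+B_2)=\sum_jB_j$.
\item We put $[f]_K:=\sup_{\norm g=1}\norm{K(g\otimes f)}\in[0,\infty]$, with $\norm{K\psi}=\infty$ outside the domain of $K$. The one-body operator $K[w,u]$ is defined by $\lr{g',K[w,u]g}=\lr{g'\otimes w,K\,g\otimes u}$. It satisfies $\norm{K[w,u]}\le\norm w[u]_K$.
\item For an absolutely continuous path on an interval $I$, we write $\norm f_I:=\sup_I\norm f+\int_I\norm{\dot f}$.
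\end{itemize}

\section{Preliminaries}
\subsection{Framework}

We work with an abstract separable one-body space $\fH$, a unit vector $\ph\in\fH$, and the Hamiltonian $H^N=\sum_jh_j+\Sigma_N(V)$ on $\fH^N_{\mathrm{sym}}$, where $N\ge2$.

\begin{assumption}\label{ass:V}
The operator $h$ on $\fH$ is self-adjoint and bounded below. The two-body operator $V$ is self-adjoint and infinitesimally bounded with respect to $h_1+h_2$. For all $f\in\fH$ and $\psi\in\fH\otimes\fH$,
\begin{equation}\label{smoothing}
\int_0^1[\e^{-\ii sh}f]_V^2\dd s\le C\norm f^2,\qquad
\int_0^1\norm{V\e^{-\ii s(h_1+h_2)}\psi}^2\dd s\le C\norm\psi^2 .
\end{equation}
\end{assumption}

Every bounded $V$ is admissible. So is $V=v(x_1-x_2)$ for $h=-\Delta$ on $\R^d$, $d\ge3$, and real even $v\in L^{d,\infty}+L^\infty$. This includes $v=\pm|x|^{-1}$ in $\R^3$. Indeed, with $r=2d/(d-2)$, H\"older's inequality in Lorentz spaces gives $\norm{v(x-\cdot)f}_2\le C\norm v_{d,\infty}\norm f_{r,2}$. Both bounds in \eqref{smoothing} then follow from the endpoint Strichartz estimate $\norm{\e^{\ii s\Delta}f}_{L^2_sL^{r,2}_x}\le C\norm f_2$ \cite[Theorem~10.1]{KT}, which for the second bound is applied in the relative coordinate.

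The Hartree equation reads
\begin{equation}\label{hartree}
\ii\partial_s\ph(s)=\big(h+U(s)\big)\ph(s)\,,\qquad
U(s):=V[\ph(s),\ph(s)]-\tfrac12\lr{\ph(s)^{\otimes2},V\ph(s)^{\otimes2}}\,,
\end{equation}
with $\ph(0)=\ph$. Let $\cU(s)$ be the unitary propagator of $h+U(s)$ with $\cU(0)=1$. We pass to the frame in which the Hartree solution is at rest by setting
\begin{equation}
\Phi^N(s):=(\cU(s)^*)^{\otimes N}\Psi^N(s)\,,\qquad
V_s:=(\cU(s)^*)^{\otimes2}\big(V-U(s)_1-U(s)_2\big)\,\cU(s)^{\otimes2},
\end{equation}
and we abbreviate $[\,\cdot\,]_s:=[\,\cdot\,]_{V_s}$. The following lemma is proved in Section~\ref{sec:aux}.

\begin{lem}\label{lem:frame}
Under Assumption~\ref{ass:V}, equation \eqref{hartree} has a unique global solution for which $\e^{\ii sh}\ph(s)$ is locally absolutely continuous, and $\cU(s)$ is well defined. Moreover:
\begin{enumerate}
\item $V_s[\ph,\ph]=0$ for almost every $s$.
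\item For $|I|\le1$ and absolutely continuous paths $f$ in $\fH$ and $\psi$ in $\fH\otimes\fH$,
\begin{equation}\label{paths}
\big\|[f(s)]_s\big\|_{L^2(I)}\le C\norm f_I\,,\qquad \norm{V_s\psi(s)}_{L^2(I)}\le C\norm\psi_I\,.
\end{equation}
\item $\Phi^N$ is locally absolutely continuous. For almost every $s$, it lies in the domain of each $(V_s)_{ij}$ and satisfies $\ii\partial_s\Phi^N=\Sigma_N(V_s)\Phi^N$.
\end{enumerate}
\end{lem}

Let $p=\kb\ph\ph$, $q=1-p$ and $\fH_\perp=q\fH$. The excitation map of \cite{LNSS},
\[
\sum_{k=0}^N\ph^{\otimes(N-k)}\otimes_s\chi^{(k)}\mapsto(\chi^{(k)})_{k=0}^N\,,
\]
identifies $\fH^N_{\mathrm{sym}}$ with the sectors $k\le N$ of the Fock space over $\fH_\perp$. We use this identification throughout. It turns $\ph^{\otimes N}$ into the vacuum $\Omega$ and $\sum_jq_j$ into the number operator $\cN$.

\subsection{Tilted Excitation Hamiltonian}

We call a two-body operator $K$ \emph{reduced} if $K[\ph,\ph]\,p=0=p\,K[\ph,\ph]$. Let $K_{ijkl}$ be its matrix elements in an orthonormal basis with $e_0=\ph$. For reduced $K$, all elements with three or four indices equal to zero vanish. Hence, with $\eps:=(N-1)^{-1/2}$,
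\begin{equation}\label{exc}
\Sigma_N(K)=\bK_1\big(1-\eps^2(\cN-1)\big)+\bK_2^+r_2+r_2\bK_2^-+\eps\big(\bK_3^+r_3+r_3\bK_3^-\big)+\eps^2\bK_4\,.
\end{equation}
Here $r_3=\eps\sqrt{N-\cN}=(1-\eps^2(\cN-1))^{1/2}$ and $r_2=\big((1-\eps^2(\cN-1))(1-\eps^2\cN)\big)^{1/2}$ come from the condensate mode, and, with all indices $\ge1$,
\begin{align*}
\bK_1&=\sum(K_{i0k0}+K_{i00k})a_i^\dagger a_k\,,&
\bK_2^+&=\tfrac12\sum K_{ij00}\,a_i^\dagger a_j^\dagger\,,&
\bK_2^-&=\tfrac12\sum K_{00kl}\,a_ka_l\,,\\
\bK_4&=\tfrac12\sum K_{ijkl}\,a_i^\dagger a_j^\dagger a_ka_l\,,&
\bK_3^+&=\sum K_{ijk0}\,a_i^\dagger a_j^\dagger a_k\,,&
\bK_3^-&=\sum K_{0jkl}\,a_j^\dagger a_ka_l\,.
\end{align*}
If $K$ is bounded, each term in \eqref{exc} maps the sector $k\le N$ to a sector $k'$ with $|k-k'|\le2$, with norm at most $C\norm K(k+1)$. Therefore,
\begin{equation}\label{number}
|\lr{\chi,\Sigma_N(K)\chi}|\le C\norm K\lr{\chi,(\cN+1)\chi}\qquad\text{for bounded reduced }K.
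\end{equation}
The same bound holds for $\bK_1+\bK_2^++\bK_2^-$ on the full Fock space.

We now tilt the condensate. For $\xi,\eta\in\fH_\perp$, let
\begin{equation}\label{R}
R=R_{\xi,\eta}:=\big(1+\kb\xi\ph\big)\big(1-\kb\ph\eta\big)\,,\qquad
R^{-1}=\big(1+\kb\ph\eta\big)\big(1-\kb\xi\ph\big)\,,
\end{equation}
and
\begin{equation}
u:=R\ph=\ph+\xi\,,\qquad w:=(R^{-1})^*\ph=(1-\lr{\xi,\eta})\ph+\eta\,.
\end{equation}
Thus $w$ is the unique vector with $qw=\eta$ and $\lr{w,u}=1$, and $R$ maps $\fH_\perp$ onto $\{w\}^\perp$. The derivative $\delta R$ of $R$ in the direction $(\delta\xi,\delta\eta)$ satisfies
\begin{equation}\label{dR}
R^{-1}\delta R=\kb{\delta\xi+\lr{\eta,\delta\xi}\ph}{\ph-\eta}-\kb\ph{\delta\eta}\,.
\end{equation}
With $W:=R^{-1}V_s[w,u]R$, we define
\begin{equation}\label{f}
f_0:=\tfrac12\lr{\ph,W\ph}-\lr{\eta,W\ph}\,,\qquad f_1:=qW\ph\,,\qquad f_2:=qW^*\ph+\lr{W\ph,\eta}\eta\,.
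\end{equation}

\begin{definition}
A \emph{complex Hartree trajectory} is an absolutely continuous path $(\sigma,\xi,\eta)$ in $\C\times\fH_\perp\times\fH_\perp$ that solves
\begin{equation}\label{flow}
\ii\dot\sigma=f_0\,,\qquad\ii\dot\xi=f_1\,,\qquad\ii\dot\eta=f_2\,.
\end{equation}
\end{definition}

By \eqref{dR}, such a trajectory satisfies
\begin{equation}\label{B}
\ii\dot\sigma+\ii R^{-1}\dot R=B:=f_0+\kb{f_1+\lr{\eta,f_1}\ph}{\ph-\eta}+\kb\ph{f_2}\,.
\end{equation}
For $\kappa\ge0$, set $G:=p+\e^\kappa q$, so that $G^{\otimes N}=\e^{\kappa\cN}$. The tilted interaction is
\begin{equation}\label{K}
K:=(GR^{-1})^{\otimes2}\,V_s\,(RG^{-1})^{\otimes2}-(GBG^{-1})_1-(GBG^{-1})_2\,.
\end{equation}
We measure its distance from $V_s$ by
\begin{equation}
\alpha:=[\ph]_s\,,\qquad m:=\alpha\,(\norm\xi+\norm\eta)+[\xi]_s+[\eta]_s\,.
\end{equation}

\begin{lem}\label{lem:K}
Let $V_s$ be any self-adjoint two-body operator with $\alpha,m<\infty$ and $V_s[\ph,\ph]=0$, and let $\norm\xi,\norm\eta,\kappa\le\rho$. Then $K$ is reduced and $\norm{K-V_s}\le C_\rho(\kappa\alpha+m)$.
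\end{lem}

\begin{proposition}\label{prop:diss}
For every $\rho$, there is a constant $C^*_\rho$ with the following property. Let $(\sigma,\xi,\eta)$ be a complex Hartree trajectory on $[0,t]$, let $\kappa\ge0$ be absolutely continuous, and suppose that $\norm\xi,\norm\eta,\kappa\le\rho$ and $\dot\kappa\le-C_\rho^*(\kappa\alpha+m)$. Then
\begin{equation}\label{chi}
\chi(s):=\e^{\kappa(\cN+1)}\e^{-N\sigma}(R^{-1})^{\otimes N}\Phi^N(s)
\end{equation}
solves
\begin{equation}\label{chi:eq}
\ii\partial_s\chi=\bH^N\chi\,,\qquad\bH^N:=\Sigma_N(K)+\ii\dot\kappa(\cN+1)\,.
\end{equation}
Both $\bH^N$ and its quadratic approximation $\bH_0:=\bK_1+\bK_2^++\bK_2^-+\ii\dot\kappa(\cN+1)$ are dissipative, that is, $\Im\bH^N\le0$ and $\Im\bH_0\le0$. In particular, $\norm{\chi(s)}$ is non-increasing.
\end{proposition}

Both statements are proved in Section~\ref{sec:aux}.

\subsection{Assumptions on the Initial Data}

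We require that the initial state remains condensed after a small tilt.

\begin{assumption}\label{ass:init}
The vectors $\Psi^N(0)$ are normalized. There are $\kappa_0\in(0,1]$, a ball around $0$ in $\fH_\perp$, and bounded antiholomorphic maps $g$ and $\sigma_0$ from this ball to $\fH_\perp$ and $\C$, respectively, such that $g(0)=0$, $\sigma_0(0)=0$, $\norm{g'(0)}<1$, and
\begin{equation}\label{init}
\big\|\e^{\kappa_0\cN}\e^{-N\sigma_0(y)}\big(R_{g(y),y}^{-1}\big)^{\otimes N}\Psi^N(0)\big\|\le C
\end{equation}
for all $N$ and all $y$ in the ball.
\end{assumption}

The product state $\ph^{\otimes N}$ satisfies this with $g=0$ and $\sigma_0=0$, because $R_{0,y}\ph=\ph$. In Appendix~\ref{app}, we verify the assumption for ground states, in particular for trapped gases with a bounded interaction of positive type. The Hamiltonian that prepares the state may differ from the one that generates the dynamics.

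\section{Results: Large Deviations}
\subsection{Generating Function to Any Order}

For a bounded operator $M$ on $\fH$ and $t\ge0$, let
\begin{equation}
Z_{N,t}(M):=\lr{\Psi^N(t),M^{\otimes N}\Psi^N(t)}\,,\qquad M_t:=\cU(t)^*M\,\cU(t)\,.
\end{equation}
Then $\bE\,\e^{\lambda X_N}=Z_{N,t}(\e^{\lambda O})$. We associate one trajectory with each side of the inner product.

\begin{definition}\label{def:bvp}
Two complex Hartree trajectories $(\sigma_j,\xi_j,\eta_j)$, $j=1,2$, on $[0,t]$ solve the \emph{boundary value problem for $M$} if $\xi_j(0)=g(\eta_j(0))$, $\sigma_j(0)=\sigma_0(\eta_j(0))$, and, at time $t$,
\begin{equation}\label{bc}
z:=\lr{u_2,M_tu_1}\ne0\,,\qquad\eta_2=\frac{qM_tu_1}z\,,\qquad\eta_1=\frac{qM_t^*u_2}{\overline z}\,.
\end{equation}
In this case, we set $\Theta_t(M):=z\,\e^{\sigma_1(t)+\overline{\sigma_2(t)}}$.
\end{definition}

We always use the solution constructed in Lemma~\ref{lem:bvp}, which does not depend on $N$. Our main result is the following.

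\begin{theorem}\label{thm:gen}
Let Assumptions~\ref{ass:V} and~\ref{ass:init} hold. On each of the two sets of operators $M$ below, $\Theta_t$ is holomorphic and nowhere zero, and
\begin{equation}\label{main}
Z_{N,t}(M)=\Theta_t(M)^N\,b_{N,t}(M)\,,\qquad|b_{N,t}(M)-1|\le\tfrac12\qquad\text{for all }N\ge2.
\end{equation}
\begin{enumerate}
\item For any $t\ge0$, the ball $\norm{M-1}<C^{-1}\e^{-Ct}$, for a suitable $C$. On this ball, $|\Theta_t-1|\le\frac12$.
\item If $\Psi^N(0)=\ph^{\otimes N}$, $\delta\in(0,1)$ and $t\le t_\delta$, for a suitable $t_\delta>0$, the set $|\lr{\ph(t),M\ph(t)}|>\delta\norm M$. On this set, $|\Theta_t(M)/\lr{\ph(t),M\ph(t)}-1|\le C_\delta\sqrt t$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:exp}
Let Assumption~\ref{ass:V} hold and let $\Psi^N(0)=\ph^{\otimes N}$. In both cases of Theorem~\ref{thm:gen}, there are bounded holomorphic functions $b_t^{(\ell)}$ such that, for every $n$ and uniformly in $M$,
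\begin{equation}
b_{N,t}(M)=\sum_{\ell=0}^nN^{-\ell}\,b_t^{(\ell)}(M)+\mathcal O(N^{-n-1})\,.
\end{equation}
\end{theorem}

The theorems are proved in Sections~\ref{sec:gen} and~\ref{sec:exp}. The coefficients are obtained from the $N$-independent hierarchy \eqref{hierarchy}.

\begin{remark}
\leavevmode
\begin{enumerate}
\item By \eqref{f} and \eqref{flow}, $\ii\partial_s(\e^\sigma u)=\big(V_s[w,u]-\frac12\lr{w^{\otimes2},V_su^{\otimes2}}\big)\e^\sigma u$, and $\e^{-\overline\sigma}w$ solves the equation with the adjoint generator. Hence $\e^\sigma\cU u$ and $\e^{-\overline\sigma}\cU w$ solve \eqref{intro:uw}. For self-adjoint $M$, the two trajectories coincide, and $\log\Theta_t(\e^{\lambda O})$ is the function in \eqref{intro:main}.
\item For $\norm O\le1$, Cauchy's estimate shows that the $n$-th cumulant of $X_N$ differs from $N\partial_\lambda^n\log\Theta_t(\e^{\lambda O})|_{\lambda=0}$ by at most $n!\,(C\e^{Ct})^n$.
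\item The choice $M=p$ gives an expansion to all orders of the return probability $|\lr{\ph^{\otimes N},\e^{-\ii tH^N}\ph^{\otimes N}}|^2$ for short times.
\item In general, the radius in Theorem~\ref{thm:gen}(a) must decay exponentially in $t$; see Remark~\ref{rem:opt}.
\end{enumerate}
\end{remark}

\subsection{The Rate Function}

Let $O$ be self-adjoint with $\norm O\le1$, and set
\begin{equation}
\Lambda_t(\lambda):=\log\Theta_t(\e^{\lambda O})\,,\qquad\nu_t:=\norm{(O-\overline O_t)\ph(t)}^2 .
\end{equation}

\begin{theorem}\label{thm:ld}
Let Assumptions~\ref{ass:V} and~\ref{ass:init} hold. There is a constant $C$ such that the following holds whenever $t\ge0$ and $\nu_t>0$. On the interval $|x-\overline O_t|\le C^{-1}\e^{-Ct}\nu_t^2$, the equation $\Lambda_t'(\lambda)=x$ has a real analytic solution $\lambda(x)$ with $\lambda(\overline O_t)=0$, and
\begin{equation}
I_t(x):=\lambda(x)\,x-\Lambda_t(\lambda(x))
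\end{equation}
is real analytic and strictly convex. For all $x\ge\overline O_t$ in this interval and all $N\ge N_{t,O}$,
\begin{equation}\label{sharp}
c_{t,O}\le\big(1+\sqrt N\,|x-\overline O_t|\big)\,\e^{NI_t(x)}\,\bP(X_N\ge Nx)\le C_{t,O}\,.
\end{equation}
In particular, $\lim_{N\to\infty}N^{-1}\log\bP(X_N\ge Nx)=-I_t(x)$. The same holds for $\bP(X_N\le Nx)$ if $x\le\overline O_t$.
\end{theorem}

\subsection{Counting Statistics}

For short times, we can leave the neighbourhood of the mean.

\begin{theorem}\label{thm:count}
Let Assumption~\ref{ass:V} hold and let $\Psi^N(0)=\ph^{\otimes N}$.
\begin{enumerate}
\item Suppose that the maximum and the minimum of the spectrum of $O$ are eigenvalues whose eigenspaces are not orthogonal to $\ph$. Then there is $t_0>0$ such that, for $t\le t_0$, the function $\Lambda_t$ is real analytic on $\R$ and $X_N/N$ satisfies the large deviation principle on $\R$ with speed $N$ and rate function $I_t(x)=\sup_{\lambda\in\R}(\lambda x-\Lambda_t(\lambda))$.
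\item Let $O$ be a projection with $0<\lr{\ph,O\ph}<1$ and let $J\subset(0,1)$ be compact. Then there is $t_1>0$ such that, for $t\le t_1$, every $n$, and uniformly in integers $k$ with $x=k/N\in J$,
\begin{equation}
\bP(X_N=k)=\frac{\e^{-NI_t(x)}}{\sqrt{2\pi N\Lambda_t''(\lambda)}}\Big(\sum_{\ell=0}^nN^{-\ell}c_{\ell,t}(x)+\mathcal O(N^{-n-1})\Big)\,.
\end{equation}
Here $\Lambda_t'(\lambda)=x$, the coefficients do not depend on $N$, and $c_{0,t}(x)=b_t^{(0)}(\e^{\lambda O})\ge\frac12$.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:ld} and~\ref{thm:count} are proved in Sections~\ref{sec:ld} and~\ref{sec:count}.

\section{Complex Hartree Trajectories}

In this section, we solve the boundary value problem. We write $Y=(\xi,\eta)$ and regard $(\xi,\overline\eta)$ as the holomorphic variables, where $\overline\eta$ stands for the linear form $\lr{\eta,\cdot\,}$. The quantities $f_0$, $f_1$, $\overline{f_2}$ are polynomials in these variables. They vanish at $Y=0$, and each of their terms contains exactly one factor $V_s[w,u]$. By \eqref{paths}, they define bounded polynomial maps from paths with the norm $\norm\cdot_I$ to $L^2(I)$, uniformly for $|I|\le1$. Thus, for $\norm Y_I,\norm{\widetilde Y}_I\le\rho$,
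\begin{equation}\label{lip}
\norm{f_j(Y)-f_j(\widetilde Y)}_{L^1(I)}\le C_\rho|I|^{1/2}\norm{Y-\widetilde Y}_I\,,\qquad
\int_I\alpha\le C|I|^{1/2},\qquad\int_Im\le C|I|^{1/2}\norm Y_I\,.
\end{equation}
Since $V_s[\ph,\ph]=0$, the linearization of \eqref{flow} at $Y=0$ is
\begin{equation}\label{lin}
\ii\dot\xi=k^{(1)}\xi+k^{(2)}\eta\,,\qquad\ii\dot\eta=k^{(1)}\eta+k^{(2)}\xi\,,
\end{equation}
where $k^{(1)}\xi:=qV_s[\ph,\xi]\ph$ and $k^{(2)}\eta:=qV_s[\eta,\ph]\ph$. The operator $k^{(1)}$ is self-adjoint. The operator $k^{(2)}$ is antilinear, and $\lr{\xi,k^{(2)}\eta}=\lr{\xi\otimes\eta,V_s\ph^{\otimes2}}$ is symmetric in $\xi$ and $\eta$. Both have norm at most $\alpha$.

\begin{lem}\label{lem:flow}
\leavevmode
\begin{enumerate}
\item If $\norm{Y(0)}\le c\,\e^{-Ct}$, then \eqref{flow} has a unique solution on $[0,t]$. It is holomorphic in the initial data, and $|\sigma(t)-\sigma(0)|+\norm Y_{[0,t]}+\int_0^tm\le C\e^{Ct}\norm{Y(0)}$.
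\item The solution operator $\cV(t)$ of \eqref{lin} satisfies $\norm{\cV(t)^{\pm1}}\le C\e^{Ct}$, commutes with the exchange $(\xi,\eta)\mapsto(\eta,\xi)$, and preserves $\norm\eta^2-\norm\xi^2$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{lip}, the integrated equation for $Y$ is a contraction on $\{\norm Y_I\le1\}$ if $|I|$ is below a fixed constant and the initial value has norm at most $\frac12$. Its solution has at most twice the norm of the initial value, and it is a uniform limit of holomorphic iterates. Repeating this on $C(1+t)$ intervals gives (a). In (b), the bound is Gronwall's lemma, the symmetry is visible in \eqref{lin}, and $\norm\xi^2$ and $\norm\eta^2$ both have the derivative $2\Im\lr{\xi,k^{(2)}\eta}$.
\end{proof}

\begin{lem}\label{lem:bvp}
In both cases of Theorem~\ref{thm:gen}, the boundary value problem has a solution for which $(\sigma_1,\xi_1,\overline{\eta_1})$ and $(\overline{\sigma_2},\overline{\xi_2},\eta_2)$ are holomorphic in $M$. It is locally unique, and the two trajectories coincide if $M=M^*$. In case (a),
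\begin{equation}\label{bvp:a}
|\sigma_j(t)|+\norm{Y_j}_{[0,t]}+\int_0^tm_j\le C\e^{Ct}\norm{M-1}\,.
\end{equation}
In case (b), $\norm{\eta_j}_{[0,t]}\le4/\delta$, $|z|\ge\delta\norm M/2$, and
\begin{equation}\label{bvp:b}
|\sigma_j(t)|+\norm{\xi_j}_{[0,t]}+\int_0^tm_j\le C_\delta\sqrt t\,.
\end{equation}
\end{lem}

\begin{proof}
(a) The unknown is $y=(y_1,y_2):=(\eta_1(0),\eta_2(0))$. Solve \eqref{flow} with $Y_j(0)=(g(y_j),y_j)$ and set, at time $t$,
\[
\cG(y,M):=\big(qM_tu_1/z-\eta_2\,,\;\eta_1-qM_t^*u_2/\overline z\big)\,.
\]
By Lemma~\ref{lem:flow}, $\cG$ is defined and bounded by $C$ for $\norm y,\norm{M-1}<r:=c\,\e^{-Ct}$. After conjugating its second component, it is holomorphic in $(\overline{y_1},y_2,M)$. We have $\cG(0,1)=0$. The derivative in $y$ at this point is $(\xi_1-\eta_2,\eta_1-\xi_2)$, computed with the linear flow. By the exchange symmetry, it equals
\[
y\mapsto\cV(t)\big(g'(0)y_1-y_2\,,\;y_1-g'(0)y_2\big)\,.
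\]
Since $\norm{g'(0)}<1$, this map has an inverse $L$ with $\norm L\le\Gamma:=C\e^{Ct}$. By Cauchy's estimates, for $\norm y,\norm{M-1}\le r/2$ the map $y\mapsto y-L\cG(y,M)$ has a derivative of norm at most $C\Gamma r^{-2}(\norm y+\norm{M-1})$, and it moves the origin by at most $C\Gamma r^{-1}\norm{M-1}$. It is therefore a contraction on a ball of radius $c\,r^2/\Gamma$ if $\norm{M-1}\le c'r^3/\Gamma^2$. The fixed point is holomorphic in the stated sense and has norm at most $C\Gamma r^{-1}\norm{M-1}$. Lemma~\ref{lem:flow} now gives \eqref{bvp:a}.

(b) The conditions \eqref{bc} are invariant under scaling of $M$, so let $\norm M=1$. Consider pairs of paths with $\norm{\xi_j}_{[0,t]}\le\delta/8$ and $\norm{\eta_j}_{[0,t]}\le4/\delta$. For these, $|z|\ge\delta/2$, and the right-hand sides in \eqref{bc} are $C_\delta$-Lipschitz functions of $(\xi_1(t),\xi_2(t))$ with norm at most $3/\delta$. Map such paths to
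\[
\xi_j^{\mathrm{new}}(s):=-\ii\int_0^sf_1(Y_j)\,,\qquad
\eta_j^{\mathrm{new}}(s):=\eta_j^{\mathrm{new}}(t)+\ii\int_s^tf_2(Y_j)\,,
\]
where $\eta_j^{\mathrm{new}}(t)$ is computed from $\xi_1^{\mathrm{new}}(t)$ and $\xi_2^{\mathrm{new}}(t)$ by \eqref{bc}. By \eqref{lip}, this map has Lipschitz constant $C_\delta\sqrt t$ and preserves the set for small $t$. Its fixed point is holomorphic and satisfies \eqref{bvp:b}.

In both cases, exchanging the two trajectories gives a solution for $M^*$. Uniqueness yields the claim for $M=M^*$.
\end{proof}

\section{Proofs}
\subsection{Auxiliary Estimates}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:frame}]
Let $n_s$ be a measurable family of lower semicontinuous seminorms with $\norm{n_s(f)}_{L^2(I)}\le C\norm f$ for every fixed vector $f$. For a path $f$ and $s_0\in I$, we have $n_s(f(s))\le n_s(f(s_0))+\int_In_s(\dot f(s'))\dd s'$. Minkowski's inequality gives
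\begin{equation}\label{mink}
\norm{n_s(f(s))}_{L^2(I)}\le C\norm f_I\,.
\end{equation}
By \eqref{smoothing}, the bounds \eqref{paths} therefore hold for $V^0_s:=\e^{\ii s(h_1+h_2)}V\e^{-\ii s(h_1+h_2)}$ in place of $V_s$.

The equation for $\e^{\ii sh}\ph(s)$ then has a polynomial right-hand side that obeys a Lipschitz estimate of the form \eqref{lip}. It can be solved by contraction on intervals of fixed length, and globally because $\norm{\ph(s)}$ is conserved. Moreover, $\norm{U(s)}$ is bounded in $L^2(I)$, uniformly for $|I|\le1$. The Dyson series defines $\cU(s)$, and $\norm{\e^{\ii sh}\cU(s)f}_I\le C\norm f$. The same holds for the tensor square. This gives \eqref{paths} for constant paths, and \eqref{mink} gives (b). Part (a) follows from the definition of $U$.

For (c), first let $\Psi^N(0)$ be in the domain of $H^N$. Then $\psi(s):=(\e^{\ii sh})^{\otimes N}\Psi^N(s)$ solves $\ii\dot\psi=\Sigma_N(V_s^0)\psi$. The second bound in \eqref{smoothing} remains valid after tensoring with an identity, so $\norm\psi_I\le\norm{\Psi^N(0)}+CN|I|^{1/2}\norm\psi_I$. Hence $\norm\psi_I\le2\norm{\Psi^N(0)}$ on short intervals. By density and since $V$ is closed, the equation extends to all initial data. Changing to the frame $\cU(s)$ gives (c).
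\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:K}]
Since $G$ commutes with $p$ and $G\ph=\ph$, it suffices to show that $K$ is reduced for $\kappa=0$. In this case, $K[\ph,\ph]=W-B-\lr{\ph,B\ph}$. By \eqref{f} and \eqref{B},
\[
\lr{\ph,B\ph}=f_0+\lr{\eta,f_1}=\tfrac12\lr{\ph,W\ph}\,,\qquad qB\ph=qW\ph\,,\qquad
qB^*\ph=f_2-\lr{f_1,\eta}\eta=qW^*\ph\,.
\]
Hence $K[\ph,\ph]$ and its adjoint annihilate $\ph$.

From $V_s[w,u]=V_s[w-\ph,\ph]+V_s[w,\xi]$, we obtain $\norm W+\norm{GBG^{-1}}\le C_\rho m$. The first term in \eqref{K} equals $T^{\otimes2}V_s(T^{-1})^{\otimes2}$, where $T:=\e^{-\kappa}GR^{-1}$. We compute
\begin{align*}
F&:=T-1=-\kb\xi\ph+\kb\ph{w-\ph}-(1-\e^{-\kappa})\kb\ph w\,,\\
F'&:=T^{-1}-1=\kb\xi\ph-\kb u\eta+(\e^\kappa-1)\kb u\ph\,.
\end{align*}
For $P=\kb{g_1}{g_2}$ and $j=1,2$, we have $\norm{V_sP_j}\le[g_1]_s\norm{g_2}$ and $\norm{P_jV_s}\le\norm{g_1}[g_2]_s$. Hence $T_j^{\pm1}$ preserves the domain of $V_s$, and $\norm{F_jV_s}+\norm{V_sF_j'}\le C_\rho(\kappa\alpha+m)$. The claim follows from
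\[
T^{\otimes2}V_s(T^{-1})^{\otimes2}-V_s=(F_1+T_1F_2)V_s(T^{-1})^{\otimes2}+V_s(F_1'+F_2'T_1^{-1})\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:diss}]
Differentiating \eqref{chi} with Lemma~\ref{lem:frame}(c) and \eqref{B} gives \eqref{chi:eq}. Write $K=V_s+(K-V_s)$. The first summand is symmetric and does not contribute to the imaginary part. The second is bounded and reduced. By \eqref{number} and Lemma~\ref{lem:K}, both $\Im\bH^N$ and $\Im\bH_0$ are at most $\big(C_\rho^*(\kappa\alpha+m)+\dot\kappa\big)(\cN+1)\le0$ for a suitable $C^*_\rho$. Finally, $\partial_s\norm\chi^2=2\Im\lr{\chi,\bH^N\chi}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gen}}\label{sec:gen}

Take the trajectories from Lemma~\ref{lem:bvp}, which show that $\Theta_t$ is holomorphic and nowhere zero. Let $R^{(1)},R^{(2)}$ be the operators \eqref{R} for these trajectories at time $t$, and put $\widetilde M:=(R^{(2)})^*M_tR^{(1)}$. The conditions \eqref{bc} say that $M_tu_1=zw_2$ and $M_t^*u_2=\overline zw_1$. Hence $\widetilde M\ph=z\ph$ and $\widetilde M^*\ph=\overline z\ph$, that is,
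\begin{equation}\label{block}
\widetilde M=zp+q\widetilde Mq\,.
\end{equation}
Let $\kappa$ solve $\dot\kappa=-C_\rho^*(\kappa\alpha+m_1+m_2)$, with $\rho$ and $\kappa(0)$ chosen below, and define $\chi_1,\chi_2$ by \eqref{chi}. For every bounded $M'$,
\begin{equation}\label{Z:frames}
Z_{N,t}(M')=\e^{N(\sigma_1+\overline{\sigma_2})-2\kappa}\Big\langle\chi_2,\big(G^{-1}(R^{(2)})^*M'_tR^{(1)}G^{-1}\big)^{\otimes N}\chi_1\Big\rangle\,,
\end{equation}
where everything is evaluated at time $t$. For $M'=M$, equation \eqref{block} yields $Z_{N,t}(M)=\Theta_t(M)^Nb_{N,t}(M)$ with
\begin{equation}\label{b}
b_{N,t}(M)=\e^{-2\kappa(t)}\sum_{k=0}^N\big\langle\chi_2^{(k)}(t),A^{\otimes k}\chi_1^{(k)}(t)\big\rangle\,,\qquad A:=\e^{-2\kappa(t)}z^{-1}q\widetilde Mq\,.
\end{equation}

\noindent\textbf{Case (a).} Choose $\rho=1$ and $\kappa(0)=\kappa_0$. By \eqref{lip} and \eqref{bvp:a}, for $s\le t$,
\[
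\kappa(s)\ge\kappa_0\e^{-C(1+t)}-C\e^{Ct}\norm{M-1}\,,\qquad\norm{\widetilde M-1}\le C\e^{Ct}\norm{M-1}\,.
\]
On a ball of radius $C^{-1}\e^{-Ct}$ with a larger $C$, we thus have $\norm{Y_j}_{[0,t]}\le1$, $0<\kappa\le1$ and $\norm A<1$. Proposition~\ref{prop:diss} and \eqref{init} give $\norm{\chi_j(t)}\le\norm{\chi_j(0)}\le C$. Therefore $|b_{N,t}|\le C$, and $|\Theta_t|\le C$ by \eqref{bvp:a}. Both $\Theta_t$ and $b_{N,t}=Z_{N,t}\Theta_t^{-N}$ are holomorphic and equal to $1$ at $M=1$. By the Schwarz lemma on complex lines, they are within $\frac12$ of $1$ once the radius is reduced by a constant factor.
\medskip

\noindent\textbf{Case (b).} Lemma~\ref{lem:bvp} gives the bound on $\Theta_t$ and shows that $\norm{\widetilde M}/|z|\le C_\delta$. Choose $\kappa(0)=\rho\ge4/\delta$ so large that $\e^{-2(\rho-1)}C_\delta<1$. By \eqref{bvp:b}, $\kappa(0)-\kappa(t)\le C_\delta'\sqrt t$, so $\kappa\geq\rho-1$ and $\norm A<1$ for small $t$. We have $\chi_j(0)=\e^\rho\Omega$, and hence $\norm{\chi_j(s)}\le\e^\rho$. Only $\bK_2^-$ and $\dot\kappa$ enter the equation for the vacuum component, so
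\[
|\chi_j^{(0)}(t)-\e^\rho|\le C_\delta\int_0^t(\alpha+m_1+m_2)\le C_\delta\sqrt t\,.
\]
Together, these bounds imply $\norm{\chi_j(t)-\e^\rho\Omega}^2\le C_\delta\sqrt t$. By \eqref{b}, $|b_{N,t}-1|\le C_\delta t^{1/4}$, which is at most $\frac12$ for small $t$.\qed

\subsection{Proof of Theorem~\ref{thm:exp}}\label{sec:exp}

We expand each $\chi=\chi_j$ by the method of \cite{BPPS}. In this subsection, constants may depend on $t$ and $\delta$, but not on $M$ or $N$. Put $\beta:=\alpha+m_1+m_2$, so that $\int_0^t\beta\le C$. Let $\mathcal W$ be the space of Fock space valued paths $\phi$ with $\norm{(\cN+1)^b\phi}_{[0,t]}<\infty$ for all $b$. Let $\mathcal L$ be the corresponding space with the norm of $L^1([0,t])$.
\medskip

\noindent\textbf{Step 1.} Taylor expansion of $r_2$ and $r_3$ in \eqref{exc} gives a formal series $\bH^N=\sum_{j\ge0}\eps^j\bH_j$ with $N$-independent coefficients. For $j\geq1$, each $\bH_j$ is a sum of operators $\bK_1,\bK_2^\pm,\bK_3^\pm$ multiplied by polynomials in $\cN$, except that $\bH_2$ also contains $\bK_4$. The operator $\bH_j$ changes the particle number by $j$ modulo $2$.

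By Lemma~\ref{lem:K}, $[\ph]_K+[\ph]_{K^*}\le C\beta$, and this bounds the kernels of $\bK_1,\bK_2^\pm,\bK_3^\pm$. The contribution of $K-V_s$ to $\bK_4$ is bounded by $C\beta\cN^2$. For the contribution of $V_s$, we apply \eqref{paths} to each pair of particles in each sector, first for constant paths, and then use \eqref{mink}. This gives
\begin{equation}\label{K4}
\norm{\bK_4\phi}_{L^1([0,t])}\le C\norm{\cN^2\phi}_{[0,t]}\,.
\end{equation}
Hence every $\bH_j$ maps $\mathcal W$ continuously into $\mathcal L$. Let $\Pi$ be the projection onto $\cN\le N$. For $N\geq4$,
\begin{equation}\label{rem}
\Big\|\Big(\bH^N\Pi-\Pi\sum_{j=0}^n\eps^j\bH_j\Big)\phi\Big\|\le C_n\eps^{n+1}\Big(\beta\norm{(\cN+1)^{n+3}\phi}+\norm{\bK_4\phi}\Big)\,.
\end{equation}
On the sectors $k\le N/2$, this is Taylor's theorem. On the other sectors, we estimate every term separately and use $1\le2\eps^2k$ to supply the missing powers of $\eps$.
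\medskip

\noindent\textbf{Step 2.} We claim that, for $\psi\in\mathcal L$ and $\phi(0)\in\C\Omega$, the equation $\ii\dot\phi=\bH_0\phi+\psi$ has a solution in $\mathcal W$, with bounds in terms of the data. Let $\phi_L$ solve the equation compressed to the sectors $k\le L$, where the generator is bounded with an integrable norm. We have $\Im\bH_0\le0$ and $\norm{[(\cN+1)^b,\bH_0]\phi}\le C_b\beta\norm{(\cN+1)^b\phi}$. Therefore
\[
\partial_s\norm{(\cN+1)^b\phi_L}\le C_b\beta\norm{(\cN+1)^b\phi_L}+\norm{(\cN+1)^b\psi}\,,
\]
so all moments of $\phi_L$ are bounded uniformly in $L$. Consequently, $\phi_L$ solves the uncompressed equation up to a source that tends to zero in $\mathcal L$. The same inequality, applied to differences, shows that $\phi_L$ converges in $\mathcal W$.
\medskip

\noindent\textbf{Step 3.} By Steps 1 and 2, we can define $\phi^\ell\in\mathcal W$ recursively by
\begin{equation}\label{hierarchy}
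\ii\partial_s\phi^\ell=\bH_0\phi^\ell+\sum_{j=1}^\ell\bH_j\phi^{\ell-j}\,,\qquad\phi^\ell(0)=\delta_{\ell0}\,\e^{\kappa(0)}\Omega\,.
\end{equation}
The vector $\phi^\ell$ lives on the sectors with $k+\ell$ even. The difference $\widetilde\chi:=\chi-\Pi\sum_{\ell\le n}\eps^\ell\phi^\ell$ vanishes at $s=0$. For almost every $s$, it lies in the domains of the operators $(V_s)_{ij}$ by \eqref{paths}, and
\[
\ii\partial_s\widetilde\chi=\bH^N\widetilde\chi+\sum_{\ell=0}^n\eps^\ell\Big(\bH^N\Pi-\Pi\sum_{j=0}^{n-\ell}\eps^j\bH_j\Big)\phi^\ell\,.
\]
Since $\bH^N$ is dissipative, \eqref{K4} and \eqref{rem} imply $\norm{\widetilde\chi(t)}\le C_n\eps^{n+1}$. The moment bounds allow us to drop $\Pi$ with an error of the same order.

Insert the expansions of $\chi_1$ and $\chi_2$ into \eqref{b}, where $\norm A<1$. Only equal sectors are paired, so all odd powers of $\eps$ vanish. Re-expanding $\eps^2=(N-1)^{-1}$ in powers of $1/N$ proves the expansion. Inductively, each coefficient is a uniform limit of holomorphic functions and hence holomorphic.\qed

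\subsection{Proof of Theorem~\ref{thm:ld}}\label{sec:ld}

\noindent\textbf{Step 1.} We first show that, for every bounded $Q$,
\begin{equation}\label{deriv}
\partial_\zeta\log\Theta_t(M+\zeta Q)\big|_{\zeta=0}=z^{-1}\lr{u_2(t),Q_tu_1(t)}=:\theta\,.
\end{equation}
Apply \eqref{Z:frames} to $M'=M+\zeta Q$, keeping the trajectories that belong to $M$. At $\zeta=0$, the one-body operator in \eqref{Z:frames} is $z(p+A)$ with $\norm A<1$. Its largest singular value is thus simple and isolated. By first order perturbation theory, its norm for small $\zeta$ is $|z|(1+\Re(\zeta\theta)+\mathcal O(|\zeta|^2))$. Taking $N$-th roots and using Theorem~\ref{thm:gen}, we obtain
\[
|\Theta_t(M+\zeta Q)|\le|\Theta_t(M)|\big(1+\Re(\zeta\theta)+\mathcal O(|\zeta|^2)\big)\,.
\]
As the phase of $\zeta$ is arbitrary, this implies \eqref{deriv}.
\medskip

\noindent\textbf{Step 2.} For real $\lambda$ and $M=\e^{\lambda O}$, the two trajectories coincide. With $O_t=\cU(t)^*O\,\cU(t)$, equation \eqref{deriv} reads
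\[
\Lambda_t'(\lambda)=\frac{\lr{u(t),O_t\e^{\lambda O_t}u(t)}}{\lr{u(t),\e^{\lambda O_t}u(t)}}\,.
\]
In particular, $\Lambda_t'(0)=\overline O_t$. The derivatives $(\xi',\eta')$ with respect to $\lambda$ at $0$ solve \eqref{lin} with initial data $(g'(0)y',y')$, and \eqref{bc} gives
\begin{equation}\label{lin:bc}
\eta'(t)-\xi'(t)=qO_t\ph\,.
\end{equation}
Since $\norm{qO_t\ph}^2=\nu_t$, Lemma~\ref{lem:flow}(b) yields
\begin{equation}\label{variance}
\Lambda_t''(0)=\nu_t+2\Re\lr{\xi'(t),qO_t\ph}=\norm{\eta'(t)}^2-\norm{\xi'(t)}^2=\norm{y'}^2-\norm{g'(0)y'}^2\ge c\,\e^{-Ct}\nu_t\,.
\end{equation}
By Theorem~\ref{thm:gen}(a), $|\Lambda_t|\le1$ on a disc of radius $c\,\e^{-Ct}$, so $|\Lambda_t'''|\le C\e^{Ct}$ on the disc of half this radius. It follows that $|\Lambda_t''(\lambda)/\Lambda_t''(0)-1|\le\frac12$ for $|\lambda|\le\lambda_*:=c\,\e^{-Ct}\nu_t$, with new constants. On $[-\lambda_*,\lambda_*]$, the function $\Lambda_t'$ therefore has an analytic inverse, and its range contains an interval of the form stated in the theorem. Moreover, $I_t''=1/\Lambda_t''>0$.
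\medskip

\noindent\textbf{Step 3.} From now on, constants may depend on $t$ and $O$. Let $\lambda=\lambda(x)\in[0,\lambda_*]$, let $\widetilde\bP$ be the probability measure proportional to $\e^{\lambda X_N}\bP$, and put
\[
\varsigma:=\sqrt{N\Lambda_t''(\lambda)}\,,\qquad S:=(X_N-Nx)/\varsigma\,,\qquad\omega:=\lambda\varsigma\,.
\]
Then $\omega$ is comparable to $\sqrt N(x-\overline O_t)$, and $N^{-1/2}\le C/(1+\omega)$. By \eqref{main},
\begin{equation}\label{tilt}
\bP(X_N\ge Nx)=b_{N,t}(\e^{\lambda O})\,\e^{-NI_t(x)}\,\widetilde\bE\big[\e^{-\omega S}1_{S\ge0}\big]\,,
\end{equation}
and
\[
\widetilde\bE\,\e^{\ii kS}=\frac{b_{N,t}(\e^{(\lambda+\ii k/\varsigma)O})}{b_{N,t}(\e^{\lambda O})}\exp\Big(N\big(\Lambda_t(\lambda+\ii k/\varsigma)-\Lambda_t(\lambda)-\ii kx/\varsigma\big)\Big)\,.
\]
For $|k|\le c\sqrt N$, Cauchy's estimates show that the quotient is $1+\mathcal O(|k|/\sqrt N)$ and that the exponent is $-k^2/2+\mathcal O(|k|^3/\sqrt N)$. For small $c$, we conclude that
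\[
\big|\widetilde\bE\,\e^{\ii kS}-\e^{-k^2/2}\big|\le CN^{-1/2}(|k|+|k|^3)\,\e^{-k^2/4}\,.
\]
By Esseen's smoothing inequality \cite[Section~XVI.3]{Feller}, the distribution function of $S$ is within $CN^{-1/2}$ of the standard normal one.

The function $\e^{-\omega S}1_{S\ge0}$ has total variation at most $2$, and its Gaussian expectation is at most $C/(1+\omega)$. This gives the upper bound in \eqref{sharp}. For the lower bound, let $\tau=L/(1+\omega)$. If $L$ is a large constant and $N$ is large, then
\[
\widetilde\bP(0\le S\le\tau)\ge\tfrac15\min\{\tau,1\}-CN^{-1/2}\ge\tfrac1{10}\min\{\tau,1\}\,.
\]
On this event, $\e^{-\omega S}\ge\e^{-L}$, and \eqref{tilt} gives the claim. The lower tail follows by replacing $O$ with $-O$.\qed

\begin{remark}\label{rem:opt}
Let $\fH=\C^2$ with orthonormal basis $\ph,\ph'$, let $h=0$ and $V=\kb{\ph\otimes\ph}{\ph'\otimes\ph'}+\mathrm{h.c.}$, and take $\Psi^N(0)=\ph^{\otimes N}$. Then \eqref{lin} is solved by $\xi=-\ii\overline y\sinh s$, $\eta=y\cosh s$. For $O=\e^{-\ii\pi/4}\kb{\ph'}\ph+\mathrm{h.c.}$, condition \eqref{lin:bc} gives $y=\e^{t-\ii\pi/4}$, so $\Lambda_t''(0)=\e^{2t}$ by \eqref{variance}. By Cauchy's estimate, the radius in Theorem~\ref{thm:gen}(a) cannot exceed $C\e^{-t}$ in this example.
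\end{remark}

\subsection{Proof of Theorem~\ref{thm:count}}\label{sec:count}

(a) Let $P_\pm$ project onto the two extremal eigenspaces of $O$. For all real $\lambda$,
\[
\lr{\ph(t),\e^{\lambda O}\ph(t)}\ge\norm{\e^{\lambda O}}\min_\pm\norm{P_\pm\ph(t)}^2 .
\]
By continuity of $\ph(t)$, the minimum exceeds some $\delta>0$ for small $t$. Theorem~\ref{thm:gen}(b) then shows that $N^{-1}\log\bE\,\e^{\lambda X_N}\to\Lambda_t(\lambda)$ on $\R$ and that $\Lambda_t$ is real analytic. The G\"artner--Ellis theorem \cite[Theorem~2.3.6]{DZ} yields the large deviation principle whenever this limit is finite and differentiable on all of $\R$.
\medskip

\noindent(b) For $\zeta\in\C$, put $M^\zeta:=1-O+\zeta O$ and $l(\zeta):=\lr{\ph(t),M^\zeta\ph(t)}=1-\overline O_t+\overline O_t\zeta$. Then $Z_{N,t}(M^\zeta)=\sum_k\bP(X_N=k)\zeta^k$. For small $t$, we have $\overline O_t\in[4\delta,1-4\delta]$ for some fixed $\delta>0$. On any fixed bounded part of $\{|l|\ge\delta/2\}$, Theorem~\ref{thm:gen}(b) applies for small $t$ and gives $\Theta_t(M^\zeta)=l(\zeta)(1+\mathcal O(\sqrt t))$. By the maximum principle, $|Z_{N,t}(M^\zeta)|\le2(2\delta)^N$ on the disc $\{|l|\le\delta\}$.

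By Cauchy's estimates, $\Lambda_t(\lambda)-\log l(\e^\lambda)$ and its first two derivatives are $\mathcal O(\sqrt t)$ in a complex neighbourhood of any compact real interval. For small $t$, every $x\in J$ is therefore of the form $\Lambda_t'(\lambda)$, with $\lambda$ in a fixed compact interval on which $\Lambda_t''\ge c$ and $\e^{\Lambda_t}\ge3\delta$. For $\zeta=\e^{\lambda+\ii\vartheta}$ with $|\vartheta|\le\pi$ and $|l(\zeta)|\ge\delta$, we also have
\[
|\Theta_t(M^\zeta)|\le\e^{\Lambda_t(\lambda)-c\vartheta^2}\,.
\]
For small $|\vartheta|$, this follows from the bound on the second derivative. For the other $\vartheta$, it follows from $|l(\zeta)|\le(1-c)\,l(\e^\lambda)$. Hence, in
\[
\bP(X_N=k)=\frac1{2\pi}\int_{-\pi}^\pi Z_{N,t}\big(\e^{(\lambda+\ii\vartheta)O}\big)\,\e^{-k(\lambda+\ii\vartheta)}\dd\vartheta\,,
\]
the complement of a fixed neighbourhood of $\vartheta=0$ contributes $\mathcal O(\e^{-NI_t(x)-cN})$. In this neighbourhood, we insert Theorem~\ref{thm:exp} and apply Laplace's method at the non-degenerate saddle point $\vartheta=0$. This gives the stated expansion.\qed

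\appendix
\section{Assumption~\ref{ass:init} for Ground States}\label{app}

Let $H_0^N=\sum_j(h_0)_j+\Sigma_N(V^{\mathrm{in}})$, where $h_0$ is self-adjoint and bounded below and $V^{\mathrm{in}}$ is bounded and self-adjoint. Define $U_0$ from $V^{\mathrm{in}}$ and $\ph$ as in \eqref{hartree}, and suppose that $(h_0+U_0)\ph=e_{\mathrm H}\ph$. With $D:=h_0+U_0-e_{\mathrm H}$ and $\widetilde V:=V^{\mathrm{in}}-(U_0)_1-(U_0)_2$, we have
\begin{equation}
H_0^N-Ne_{\mathrm H}=\sum_jD_j+\Sigma_N(\widetilde V)\,,\qquad D\ph=0\,,\qquad\widetilde V[\ph,\ph]=0\,.
\end{equation}

\begin{proposition}
Suppose that, for some $\gamma,C>0$ and all $N$,
\begin{equation}\label{coercive}
H_0^N-Ne_{\mathrm H}\ge\gamma\cN-C\,.
\end{equation}
Then every sequence of normalized ground states $\Psi^N(0)$ of $H_0^N$ satisfies Assumption~\ref{ass:init}.
\end{proposition}

Condition \eqref{coercive} is a standard property of trapped gases; see \cite{GS}. Let $h_0=-\Delta+V_{\mathrm{trap}}$ with a locally bounded confining potential, or $h_0=-\Delta$ on a torus. Let $v$ be continuous and of positive type, and let $\ph>0$ be the Hartree minimizer. Then $\ph$ is the non-degenerate ground state of $D$, so $D\ge\gamma q$. The function $\widetilde V(x,y)$ is a positive semidefinite kernel bounded by $4\norm v_\infty$, so $\Sigma_N(\widetilde V)\ge-4\norm v_\infty$. This gives \eqref{coercive}.

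\begin{proof}
We connect the tilted frame to the untilted one by a trajectory in imaginary time $\tau\le0$. All objects $f_j$, $B$, $K$, $k^{(j)}$ are now formed with $\widetilde V$ in place of $V_s$. The equations are
\begin{equation}\label{imag}
\dot\xi=-D\xi-f_1\,,\qquad\dot\eta=D\eta+f_2\,,\qquad\dot\sigma=-f_0\,,
\end{equation}
with $\eta(0)=y$ and $(\sigma,\xi,\eta)\to0$ as $\tau\to-\infty$.
\medskip

\noindent\textbf{Step 1.} Let $E:=D+k^{(1)}$ on $\fH_\perp$. Test \eqref{coercive} with the $N$-th tensor power of the normalized vector $\ph+\epsilon\xi$, divide by $N$ and let $N\to\infty$. Expanding to second order in $\epsilon$ and varying the phase of $\xi$ gives $|\lr{\xi,k^{(2)}\xi}|\le\lr{\xi,(E-\gamma)\xi}$ on the form domain. Thus $E\ge\gamma$, and by polarization,
\begin{equation}\label{hess}
2|\lr{\xi,k^{(2)}\eta}|\le\lr{\xi,(E-\gamma)\xi}+\lr{\eta,(E-\gamma)\eta}\,.
\end{equation}

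\noindent\textbf{Step 2.} Let $\norm Y_\gamma^2:=\int_{-\infty}^0\e^{-\gamma\tau}\norm{Y(\tau)}^2\dd\tau$, where $\norm Y^2=\norm\xi^2+\norm\eta^2$. Let $\mathcal Y$ be the space of continuous paths with the norm $\norm Y_\gamma+\sup_\tau\e^{-\gamma\tau/2}\norm{Y(\tau)}$. For $\theta\in[0,1]$, consider the linear problem
\begin{equation}\label{imag:lin}
\dot\xi=-E\xi-\theta k^{(2)}\eta+\psi_1\,,\qquad\dot\eta=E\eta+\theta k^{(2)}\xi+\psi_2\,,\qquad\eta(0)=y\,.
\end{equation}
For $\theta=0$, its solution is
\begin{equation}\label{duhamel}
\xi(\tau)=\int_{-\infty}^\tau\e^{-(\tau-\tau')E}\psi_1(\tau')\dd\tau'\,,\qquad
\eta(\tau)=\e^{\tau E}y-\int_\tau^0\e^{(\tau-\tau')E}\psi_2(\tau')\dd\tau'\,,
\end{equation}
and $\norm Y_{\mathcal Y}\le C(\norm y+\norm\psi_\gamma)$. By the spectral theorem, $\dot Y$ and $EY$ are locally square integrable on $(-\infty,0)$. The same regularity holds for any solution $Y\in\mathcal Y$ with $\theta>0$, since the coupling can be included in $\psi$. For such a solution, \eqref{hess} implies
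\[
\partial_\tau\Big(\e^{-\gamma\tau}\big(\norm\eta^2-\norm\xi^2\big)\Big)\ge\e^{-\gamma\tau}\big(\gamma\norm Y^2-2\norm Y\norm\psi\big)\,,
\]
and integration gives
\begin{equation}\label{energy}
\norm{\xi(0)}^2+\gamma\norm Y_\gamma^2\le\norm y^2+2\norm Y_\gamma\norm\psi_\gamma\,.
\end{equation}
Together with \eqref{duhamel}, this shows that $\norm Y_{\mathcal Y}\le C(\norm y+\norm\psi_\gamma)$ uniformly in $\theta$. Increasing $\theta$ in steps of fixed size by Neumann series, we find that \eqref{imag:lin} is uniquely solvable for $\theta=1$, with the same bound.
\medskip

\noindent\textbf{Step 3.} The first two equations in \eqref{imag} are \eqref{imag:lin} with $\theta=1$ and with $\psi$ a bounded polynomial in $Y$ that vanishes to second order. By contraction, for small $y$ they have a solution with $\norm Y_{\mathcal Y}\le C\norm y$, and $(\xi,\overline\eta)$ is holomorphic in $\overline y$. We put
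\[
\sigma(\tau):=-\int_{-\infty}^\tau f_0\,,\qquad g(y):=\xi(0)\,,\qquad\sigma_0(y):=\sigma(0)\,.
\]
The vector $g'(0)y$ is the value $\xi(0)$ for the linear problem with $\theta=1$ and $\psi=0$. For this problem, \eqref{duhamel} gives $\norm{\xi(0)}\le C\norm Y_\gamma$. By \eqref{energy}, $(1+\gamma C^{-2})\norm{\xi(0)}^2\le\norm y^2$, so $\norm{g'(0)}<1$.
\medskip

\noindent\textbf{Step 4.} Let $E_N\le Ne_{\mathrm H}$ be the ground state energy. Set $\kappa(\tau):=\kappa_0\e^{\gamma\tau/2}$ and
\[
\chi(\tau):=\e^{\kappa\cN}\e^{-N\sigma}(R^{-1})^{\otimes N}\Psi^N(0)\,.
\]
Since $D\ph=0$, the operator $\dot R+[D,R]$ is the derivative of $R$ in the direction $(\dot\xi+D\xi,\dot\eta-D\eta)=(-f_1,f_2)$. By \eqref{dR} and \eqref{B},
\[
\dot\sigma+R^{-1}\dot R+R^{-1}DR=D-B
\]
for almost every $\tau$. For these $\tau$, the vector $\chi(\tau)$ lies in the domain of $H_0^N$. Using $(H_0^N-E_N)\Psi^N(0)=0$, we obtain
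\[
\partial_\tau\chi=-\big(H_0^N-E_N+\Sigma_N(K-\widetilde V)-\dot\kappa\cN\big)\chi\,.
\]
By Lemma~\ref{lem:K} and \eqref{number}, the last two terms are bounded as forms by $\epsilon(\tau)(\cN+1)$, where $\epsilon(\tau):=C(\kappa_0+\norm y)\e^{\gamma\tau/2}$. Choose $\kappa_0$ and the ball of vectors $y$ so small that $\epsilon\le\gamma$. Since $H_0^N-E_N\ge0$, the bound \eqref{coercive} gives
\[
H_0^N-E_N\ge\frac\epsilon\gamma\,(H_0^N-E_N)\ge\epsilon\cN-C\epsilon\,.
\]
Therefore $\partial_\tau\norm\chi^2\le C\epsilon(\tau)\norm\chi^2$. For fixed $N$, we have $\chi(\tau)\to\Psi^N(0)$ as $\tau\to-\infty$. Hence $\norm{\chi(0)}^2\le\exp\big(C\int_{-\infty}^0\epsilon\big)\le C$, which is \eqref{init}.
\end{proof}

\end{document}
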